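\documentclass[11pt]{amsart}
\usepackage{amssymb, array, geometry, hyperref}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\nklt}{\mathrm{nklt}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Non-klt stable surfaces of volume at most $1/462$]{The stable surfaces with non-empty non-klt locus and volume at most $1/462$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J29, 14B05, 14E30}
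\keywords{stable surface, volume, accumulation point, log canonical singularity}

\begin{abstract}
We classify the normal stable surfaces that are not klt and have volume at most $\frac1{462}$. There are five sporadic surfaces and one infinite sequence, and no two of them have the same volume. This determines the $n$-th smallest accumulation point of the set of volumes of normal stable surfaces for every $n$. The first, $\frac1{825}$, was found by J.~Liu and W.~Liu; the next are $\frac1{663},\frac1{627},\frac2{1209},\frac1{598},\frac1{583}$.

We also show that the minimal volume of a normal stable surface with a non-klt point of index $1,2,3,4,6$ is $\frac1{143},\frac1{91},\frac1{663},\frac1{598},\frac1{825}$ respectively.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a \emph{stable surface} is a normal projective complex surface $X$ with log canonical (lc) singularities and ample canonical divisor. Its \emph{volume} is the positive rational number $K_X^2$. Put
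\[
\KK^2:=\{K_X^2\mid X\text{ is stable}\},\qquad \KK^2_\nklt:=\{K_X^2\mid X\text{ is stable and not klt}\}.
\]
Alexeev \cite{Ale94} proved that $\KK^2$ is well ordered. Hence $\KK^2_\nklt$ has an $n$-th smallest element for every $n$, and so does the set of accumulation points of $\KK^2$. The two sequences are closely related, because Alexeev and W.~Liu \cite{AL19b} showed that volumes accumulate only at volumes of non-klt pairs.

Several minimal volumes are known. The minimum is $\frac1{143}$ for stable surfaces of positive geometric genus (\cite{Liu25}, see also \cite{ALS25}). It is $\frac1{462}$ for stable pairs with non-zero reduced boundary \cite{AL19a, LS23}, and $\frac1{42}$ if that boundary contains a zero-dimensional lc center \cite{LSh26}. The result closest to ours is due to J.~Liu and W.~Liu \cite[Theorem 1.1 and Corollary 1.2]{LL23}. They proved that $\min\KK^2_\nklt=\frac1{825}$, that a unique non-klt surface attains this value, and that it is the smallest accumulation point of $\KK^2$. To our knowledge, the second term of neither sequence was known. We determine all the terms, together with the corresponding surfaces.

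\begin{thm}\label{thm: main}
We have
\[
\KK^2_\nklt\cap\Big(0,\frac1{462}\Big]=\Big\{\frac1{663},\frac1{627},\frac2{1209},\frac1{598},\frac1{462}\Big\}\cup\Big\{\frac{j}{33(14j+11)}\Bigm| j\in\ZZ_{>0},\ j\not\equiv2 \bmod 3\Big\}.
\]
Each of these numbers is the volume of exactly one non-klt stable surface up to isomorphism. These surfaces are constructed in Example~\ref{ex: X}.
\end{thm}

The surface of \cite{LL23} is the case $j=1$. The infinite sequence increases to $\frac1{462}$.

\begin{cor}\label{cor: acc}
The accumulation points of $\KK^2$ in $(0,\frac1{462}]$ are exactly the numbers in Theorem~\ref{thm: main}. In increasing order, they begin with
\[
\frac1{825}<\frac1{663}<\frac1{627}<\frac2{1209}<\frac1{598}<\frac1{583}<\frac4{2211}<\frac2{1045}<\cdots.
\]
\end{cor}

Our second theorem refines the bound $\frac1{825}$ with no restriction on the volume. An lc point $P\in X$ that is not klt has an \emph{index} $r\in\{1,2,3,4,6\}$, the Cartier index of $K_X$ at $P$. It also has a \emph{degree} $e=-E^2$, where $E$ is the exceptional divisor of the partial resolution in Lemma~\ref{lem: Y}.

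\begin{thm}\label{thm: index}
Let $X$ be a stable surface with a non-klt point of index $r$ and degree $e$. Then
\begin{equation}\label{eq: index}
K_X^2\geq\frac{e}{T_r\big(T_r+r(r+1)e\big)},
\end{equation}
where $T_r$ is given below. The bound is attained for every possible pair $(r,e)$ with $e\notin\frac23+\ZZ$. In particular, the minimal volume for each index is as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
r&1&2&3&4&6\\ \hline
T_r&11&7&13&13&11\\
\min K_X^2&\frac1{143}&\frac1{91}&\frac1{663}&\frac1{598}&\frac1{825}
\end{array}
\]
\end{thm}

The proofs start with the idea of \cite{LL23}: extract $E$ and lower its coefficient until a curve can be contracted. As in \cite{LL23}, we rely on the gap theorem of J.~Liu and Shokurov \cite{LS23}, whose proof is computer-assisted; no further computer calculation is needed. We continue through all the later contractions and observe that each of them imposes a congruence on its nef threshold. A few numerical possibilities survive. To realize or exclude them, we write the surfaces as deformations of cones over orbifold curves, in the spirit of Pinkham \cite{Pin74}. This replaces the use of K3 surfaces in \cite{LL23}. Our examples are obtained by weighted blow-ups along a boundary curve, a technique that comes from \cite{AL19a, AL19b, Liu25}.

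The question at the end of \cite{LL23} asks whether a klt stable surface of volume less than $\frac1{825}$ is determined by its volume. The same construction shows that the answer is no (Proposition~\ref{prop: nonunique}).

Section~\ref{sec: prelim} sets up the sequence of contractions and its congruences. Section~\ref{sec: W} studies the log Calabi--Yau pairs at which the sequence ends. In Section~\ref{sec: X} we construct the examples, prove the two theorems, and give the applications.

\section{Preliminaries}\label{sec: prelim}

Surfaces are normal and projective over $\CC$. We follow the terminology of \cite{KM98}, except that $a(F,Z,B)$ denotes the \emph{log} discrepancy. We freely use the negativity lemma and abundance for lc surface pairs \cite{Fuj12}. We also use Kawamata--Viehweg vanishing: if $Z$ is klt and $M$ is a nef and big Weil divisor, then $H^i(Z,K_Z+M)=0$ for $i>0$.

\subsection{Surface pairs and their singularities}
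In a pair $(Z,E)$ the divisor $E$ is always reduced and non-zero, and its birational transforms are again denoted by $E$. On each model we write
\[
L:=K_Z+E,\qquad D_\lambda:=\lambda L-E=\lambda\Big(K_Z+\big(1-\tfrac1\lambda\big)E\Big),\qquad d:=L\cdot E .
\]

We recall some standard facts (\cite[Section 4.1]{KM98}, \cite[Section 3.3]{Kol13}). Suppose that $(Z,E)$ is lc. Then $Z$ is klt along $E$, and on the normalization $E^\nu$ we have
\[
L|_{E^\nu}=K_{E^\nu}+\Diff,\qquad \Diff=\sum_p\Big(1-\frac1{n_p}\Big)p,\qquad n_p\in\ZZ_{>0}\cup\{\infty\}.
\]
We call $n_p$ the \emph{order} of $p$. The \emph{type} of $(Z,E)$ is the list of the orders that exceed $1$. The order is finite exactly at the plt points. At a plt point $p$ of order $n$, the pair is analytically the quotient of $(\CC^2_{y,t},\{t=0\})$ by $\mu_n$ acting with weights $(1,q_p)$, where $0\le q_p<n$ and $\gcd(q_p,n)=1$. We call
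\[
\kappa_p:=-q_p\in(\ZZ/n)^\times
\]
the \emph{class} of $p$. It is characterized by the relation $E\sim\kappa_pL$ near $p$.

Suppose that all singular points of $Z$ on $E$ are plt points, and let $\widetilde E$ be the strict transform of $E$ on the minimal resolution. Then
\begin{equation}\label{eq: E2}
E^2=\widetilde E^2+\sum_p\frac{q_p}{n_p},\qquad\text{so}\qquad D_N\cdot E\equiv\sum_p\frac{\kappa_p-N}{n_p}\mod\ZZ\quad\text{for }N\in\ZZ,
\end{equation}
where the sums run over these points. Finally, if $(Z,E)$ is plt, every Weil divisor $M$ gives an exact sequence
\begin{equation}\label{eq: restriction}
0\to\sO_Z(M-E)\to\sO_Z(M)\to\sO_E(\lfloor M|_E\rfloor)\to0 .
\end{equation}

\begin{lem}[{cf.~\cite[Lemma 2.2]{LL23}}]\label{lem: Y}
Let $P\in X$ be an lc point of index $r$ that is not klt. There is a birational morphism $f\colon Y\to X$, with reduced exceptional divisor $E$ lying over $P$, such that $K_Y+E=f^*K_X$ and $-E$ is $f$-ample. With $e:=-E^2$, the following holds.
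\begin{enumerate}
\item If $r=1$, then $e\in\ZZ$ and all finite orders are $1$. Either $E$ is an elliptic curve or some order is $\infty$.
\item If $r=2$, then $e\in\ZZ$, all finite orders are at most $2$, and the components of $E$ are smooth and rational. If $(Y,E)$ is plt along $E$, its type is $(2,2,2,2)$.
\item If $r=3,4,6$, then $E\cong\PP^1$, the type is $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, and $e$ lies in $\frac13\ZZ$, $\frac12\ZZ$, $\frac13\ZZ$ respectively.
\item If $r=6$ and $e=\frac13$, the points of orders $2,3,6$ have classes $1,2,1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classification \cite[Theorem 4.7]{KM98}. For $r\le2$, the point is simple elliptic, a cusp, or a quotient of one of these by an involution. We obtain $Y$ from the minimal resolution of $P$ by contracting the $(-2)$-curves over $P$. Then $K_Y$ is $f$-ample and Cartier along $E$, and $e=K_Y\cdot E$. This gives (1) and (2). For $r\ge3$, the dual graph has a central curve and three branches, and we obtain $Y$ by contracting the branches. The assertions on $e$ and on the classes follow from \eqref{eq: E2}.
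\end{proof}

The next lemma is the source of our congruences.

\begin{lem}\label{lem: toric}
Let $p\in E$ be a plt point of $(Z,E)$ of order $n$ and class $\kappa$, and let $\lambda>1$.
\begin{enumerate}
\item Let $g\colon Z'\to Z$ be a birational morphism that is not an isomorphism over $p$. Suppose that $g^*D_\lambda=D_\lambda$, and that every exceptional curve meets the strict transform $E$. Then $g^{-1}(p)$ is irreducible and $(Z',E)$ is plt along it. The order $n'$ and class $\kappa'$ of the point of $E$ over $p$ satisfy $n'<n$ and
\begin{equation}\label{eq: cong}
\frac{\lambda-\kappa}{n}\equiv\frac{\lambda-\kappa'}{n'}\mod\ZZ .
\end{equation}
\item Conversely, let $1\le n'<n$ and $\kappa'\in(\ZZ/n')^\times$ satisfy \eqref{eq: cong}. Then there is exactly one $g$ as in \textup{(1)} that has these invariants and is an isomorphism away from $p$. We call it the \emph{$\lambda$-extraction} of order $n'$ at $p$.
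\item If $n=n'+1$ in \eqref{eq: cong}, then $\lambda$ is an integer prime to $nn'$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition $g^*D_\lambda=D_\lambda$ means that $a(F,Z,(1-\frac1\lambda)E)=1$ for every exceptional curve $F$. If $F$ lies over $p$, this gives $a(F,Z,E)<1$. Such an $F$ is obtained from the minimal resolution by blowing up only nodes of the total transforms of $E$, so it is toric in the coordinates $(y,t)$. Only one toric exceptional curve can meet $E$.

The toric lattice has the basis $w=\frac1n(1,q)$, $(0,1)$, where $q=q_p$ and $(0,1)$ corresponds to $E$. A primitive vector $(\alpha,\beta)$ has log discrepancy $\alpha+\beta/\lambda$, and together with $(0,1)$ it spans a sublattice of index $n\alpha$. Hence $n'<n$, and $F$ corresponds to
\[
v=\frac1n\big(n',\lambda(n-n')\big)=n'w-q'(0,1),\qquad\text{where}\quad\frac{\lambda+q'}{n'}=\frac{\lambda+q}{n}.
\]
This is a primitive lattice vector exactly when $q'$ is an integer prime to $n'$. In that case $w=\frac1{n'}(v+q'(0,1))$, so the new point has class $-q'$. This proves (1) and (2). If $n=n'+1$, then \eqref{eq: cong} reads $\lambda\equiv n\kappa'-n'\kappa \bmod nn'$, which gives (3).
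\end{proof}

Given an integer representing one of $\kappa,\kappa'$, there is a unique integer representing the other for which \eqref{eq: cong} is an equality. We call such representatives \emph{compatible}.

\subsection{Thresholds and volumes}
We need a local and a global gap theorem.

\begin{thm}[{\cite{Kuw99}, \cite[Corollary 3.3]{Pro02}}]\label{thm: lct}
If $(Z,sE)$ is lc for some $s>\frac56$, then $(Z,E)$ is lc.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{LS23}}]\label{thm: LS}
Let $(W,B)$ be an lc surface pair with $K_W+B\equiv0$. Suppose that all coefficients of $B$ exceed $\frac67$ and that $B\neq\lfloor B\rfloor$. Then $B=bE$ with $E$ prime, and either $b\le\frac{10}{11}$ or $b=\frac{12}{13}$. If $b=\frac{12}{13}$, there is a crepant birational morphism
\[
(W,bE)\to\big(\PP(3,4,5),\ b\{x^3y+y^2z+z^2x=0\}\big).
\]
\end{thm}

\begin{cor}\label{cor: CY}
Let $(W,E)$ be lc with $L$ ample and $D_T\equiv0$ for some $T>7$.
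\begin{enumerate}
\item $W$ is klt and rational, and $E$ is irreducible. The pair $(W,E)$ is plt except possibly at nodes of $E$ lying in the smooth locus of $W$.
\item Either $T\le11$ or $T=13$. If $T=13$, then $(W,E)$ is plt, $E\cong\PP^1$, $D_{13}\sim0$, and the type is bounded entry by entry by $(3,4,5)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $b=1-\frac1T$. Applying Theorem~\ref{thm: LS} to a dlt modification, we see that $(W,bE)$ is klt and $E$ is prime. Since $-K_W$ is ample, $W$ is rational. Suppose that $(W,E)$ is not plt at a singular point of $W$. By \cite[Theorem 4.15]{KM98}, an exceptional curve $F$ of the minimal resolution has $a(F,W,E)=0$. Then $a(F,W,bE)=\frac1Ta(F,W,0)<\frac17$, and extracting $F$ contradicts Theorem~\ref{thm: LS}. This proves (1).

The values of $T$ are given by Theorem~\ref{thm: LS}. The curve in $\PP(3,4,5)$ is rational and defines a plt pair of type $(3,4,5)$ with $D_{13}\sim0$. If $T=13$, this divisor pulls back to $D_{13}$ on $W$, while the pull-back of $L$ is at least $L$. So the different on $W$ is at most the different on $\PP(3,4,5)$, and (2) follows.
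\end{proof}

We now iterate the contraction used in \cite[Section 4.2]{LL23}.

\begin{prop}\label{prop: chain}
Let $X$ be a stable surface with a non-klt point, and let $(Y,E)$ be as in Lemma~\ref{lem: Y}. There are numbers $\infty=\lambda_0>\lambda_1>\dots>\lambda_{k+1}=T\ge7$, where $k\ge0$, and birational morphisms
\[
Y=Z_0\xrightarrow{g_1}Z_1\xrightarrow{g_2}\cdots\xrightarrow{g_k}Z_k=W
\]
with the following properties. Let $d_i$ be the value of $d$ on $Z_i$.
\begin{enumerate}
\item $(Z_i,E)$ is lc, and $D_\lambda$ is ample on $Z_i$ for $\lambda_{i+1}<\lambda<\lambda_i$.
\item $g_i^*D_{\lambda_i}=D_{\lambda_i}$. Every $g_i$-exceptional curve meets $E$ and is not contained in $E$.
\item No order decreases from $Z_{i-1}$ to $Z_i$, and $0=d_0<d_1<\dots<d_k$.
\item If $T>7$, then $k\ge1$, and on $W$ the divisor $L$ is ample and $D_T\equiv0$. Moreover, every $(Z_i,E)$ satisfies the conclusion of Corollary~\ref{cor: CY}\textup{(1)}.
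\end{enumerate}
\end{prop}

\begin{proof}
On $Y$, the divisor $D_\lambda$ is ample for $\lambda\gg0$. Given $Z_{i-1}$, let $\lambda_i$ be the infimum of the $\lambda\ge7$ for which $D_\lambda$ is ample on $Z_{i-1}$. We stop if $\lambda_i=7$ or if $D_{\lambda_i}$ is not big. Otherwise, by abundance, $D_{\lambda_i}$ defines a birational contraction $g_i\colon Z_{i-1}\to Z_i$ that is not an isomorphism. The pair $(Z_i,E)$ is lc by Theorem~\ref{thm: lct}.

A contracted curve $C$ has $D_{\lambda_i}\cdot C=0$, and $D_\lambda\cdot C>0$ for slightly larger $\lambda$. Thus $L\cdot C>0$ and $E\cdot C>0$. By the negativity lemma, $g_i^*L=L+G_i$, where $G_i$ is effective and its support is the whole exceptional locus. Since $(Z_i,E)$ is lc, this locus contains no lc center of $(Z_{i-1},E)$. In particular, it contains no component of $E$. The different increases by $G_i|_{E^\nu}>0$. The Picard number drops at each step, so the process stops, and (1)--(3) hold.

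If $T>7$, then $D_T$ is semi-ample and not big on $W$. Suppose that it defines a fibration over a curve, with general fiber $C$. Then $L\cdot C$ is a positive integer and $K_W\cdot C=(1-T)L\cdot C<-2$, which is impossible. So $D_T\equiv0$, and $L$ is ample by (1). As $D_T\cdot E=e>0$ on $Y$, we have $k\ge1$. We saw that $Z_i\to W$ is an isomorphism near each point where $(Z_i,E)$ is not plt, which gives the last assertion.
\end{proof}

For $\lambda\in\mathbb R$, let $H_i(\lambda)$ be the number $D_\lambda\cdot E$ computed on $Z_i$. The function $H_i$ is affine of slope $d_i$. We have $H_0=e$ and, by Proposition~\ref{prop: chain}(2),
\begin{equation}\label{eq: H}
H_i(\lambda)=H_{i-1}(\lambda)-(d_i-d_{i-1})(\lambda_i-\lambda),\qquad\text{so}\qquad H_0(T)>\dots>H_k(T)\ge0 .
\end{equation}

\begin{lem}\label{lem: vol}
In the situation of Proposition~\ref{prop: chain}, we have
\begin{equation}\label{eq: vol1}
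K_X^2\ge\frac e{T\lambda_1}\ge\frac{e}{T\big(T+r(r+1)e\big)} .
\end{equation}
If $k\ge1$, then $d_1\ge\frac1{r(r+1)}$, $\lambda_1\le T+\frac e{d_1}$, and
\begin{equation}\label{eq: vol2}
K_X^2\ge d_1\Big(\frac1{\lambda_2}-\frac1{\lambda_1}\Big)+\frac{H_1(\lambda_2)}{T\lambda_2}.
\end{equation}
\end{lem}

\begin{proof}
The divisor $D_T$ is nef on $W$, and $D_T=g_i^*D_T+(\lambda_i-T)G_i$ on $Z_{i-1}$. So $D_T$ is pseudo-effective on every model. Intersecting it with the nef divisor $D_{\lambda_{i+1}}$ on $Z_i$ gives
\[
\lambda_{i+1}L_{Z_i}^2-d_i\ge H_i(\lambda_{i+1})/T .
\]
For $i=0$ this is the first inequality in \eqref{eq: vol1}. For $i=1$ it gives \eqref{eq: vol2}, because the projection formula for $L\cdot D_{\lambda_1}$ shows that $K_X^2=L_{Z_1}^2-d_1/\lambda_1$.

If $k\ge1$, some order that is at most $r$ increases under $g_1$, so $d_1\ge\frac1r-\frac1{r+1}$. The inequality $H_1(T)\ge0$ says that $\lambda_1\le T+e/d_1$. If $k=0$, then $\lambda_1=T$. In both cases the second inequality in \eqref{eq: vol1} follows.
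\end{proof}

\section{The log canonical surfaces \texorpdfstring{$(W,E)$ with $E\equiv T(K_W+E)$}{(W,E) with E proportional to K+E}}\label{sec: W}

We begin with the pairs from which our stable surfaces will be built.

\begin{ex}\label{ex: W}
Let $W_i\subset\PP(a,b,c,N)$, with coordinates $x,y,z,t$, be the hypersurface in row $i$ below, and let $E=\{t=0\}$. The last column will be used in Example~\ref{ex: X}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|c|c}
i&(a,b,c,N)&\text{equation}&\text{type}&r\\ \hline
1&(21,14,6,11)&x^2+y^3+z^7+t^2yz&(2,3,7)&6\\
2&(15,8,6,11)&x^2+y^3z+z^5+t^2y&(2,3,8)&6\\
3&(15,10,4,11)&x^2+y^3+yz^5+t^2z^2&(2,4,5)&4\\
4&(15,10,4,13)&x^2+y^3+yz^5+t^2z&(2,4,5)&4\\
5&(12,8,3,13)&x^2+y^3+z^8+tyz&(3,3,4)&3\\
6&(9,5,3,13)&x^2+y^3z+z^6+ty&(3,3,5)&3\\
7&(9,6,2,7)&x^2+y^3+z^9+t^2z^2&(2,2,2,3)&2\\
8&(6,4,1,11)&x^2+y^3+z^{12}+tz&(2)&1
\end{array}
\]
In each row $E$ is quasi-smooth and $N$ is prime to $abc$. So $(W_i,E)$ is plt along $E$, and its orders are the orders of the stabilizers, as listed.

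The chart $t\ne0$ is the quotient of a double plane by $\mu_N$, which acts freely away from the origin. The branch curve is a trinomial in $y,z$ with affinely independent exponents, so it is smooth where $yz\ne0$. On the axes it is singular at most at the origin, where it has a node or an ordinary cusp. Hence $(W_i,E)$ is plt.

The hypersurface is well formed of degree $a+b+c+1$. Therefore $L=\sO(1)$ and $E\sim NL$, and all classes equal $N$. By adjunction, $E$ is rational for $i\le7$ and elliptic for $i=8$.
\end{ex}

The pair $(W_1,E)$ is the pair of volume $\frac1{462}$ studied in \cite{AL19a} and \cite[Section 3]{LL23}. A hypersurface with the weights and degree of $W_7$ appears in \cite{LSh26}.

\subsection{Hypersurface models}
Let $E\cong\PP^1$ have one of the types
\begin{equation}\label{eq: six}
(2,3,7),\ (2,3,8),\ (2,3,9),\ (2,4,5),\ (3,3,4),\ (3,3,5).
\end{equation}
By Dolgachev's description of triangle singularities (\cite{Dol74}, see \cite[Table 1.1]{HLU15}),
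\[
R(E):=\bigoplus_{m\ge0}H^0\big(E,\lfloor m(K_E+\Diff)\rfloor\big)\cong\CC[x,y,z]/(\varphi).
\]
For type $(2,3,9)$, the weights $(a,b,c)$ are $(9,8,6)$ and $\varphi=x^2z+y^3+z^4$. For the other five types, the weights are those of Example~\ref{ex: W}, and $\varphi$ is the equation given there with $t=0$.

\begin{prop}\label{prop: hyp}
Let $(Z,E)$ be a plt pair of one of the types \eqref{eq: six}, with $Z$ rational, $E\cong\PP^1$, and $L$ nef and big. Let $N$ be a positive integer such that $D_N\cdot E=0$ and all classes equal $N$.
\begin{enumerate}
\item $E\sim NL+G$ for an effective Weil divisor $G$ disjoint from $E$.
\item There is a birational morphism $\pi\colon Z\to Z'=\{\varphi+t\psi=0\}\subset\PP(a,b,c,N)$ onto a normal surface, contracting exactly the curves disjoint from $E$, with $\pi(E)=\{t=0\}$. The coordinates $x,y,z$ come from sections of $aL,bL,cL$ on $Z$.
\item $(Z',E)$ is not isomorphic to the cone $(\{\varphi=0\},\{t=0\})$ in $\PP(a,b,c,N)$.
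\end{enumerate}
\end{prop}

\begin{proof}
(1) The divisor $D_N$ is Cartier along $E$ and trivial on $E$. So \eqref{eq: restriction} gives
\[
0\to\sO_Z(K_Z+D_N)\to\sO_Z(K_Z+NL)\to\omega_E\to0 .
\]
Since $H^1(K_Z+NL)=0$ and $H^1(\omega_E)\ne0$, we have $H^2(K_Z+D_N)\neq0$. By duality there is $G\in|-D_N|$. It does not contain $E$, because $-NL$ is not effective. As $G\cdot E=0$, it is disjoint from $E$.

(2) We have $E^2=Nd>0$. By the Hodge index theorem and Grauert's criterion, the curves disjoint from $E$ can be contracted by a morphism $\pi\colon Z\to Z'$. On $Z'$ the divisor $E\sim NL$ is ample by the Nakai--Moishezon criterion. Hence $Z'=\operatorname{Proj}R'$, where $R'=\bigoplus_{m\ge0}H^0(Z',mL)$.

Let $t\in R'_N$ define $E$. It generates the kernel of $R'\to R(E)$. For $m\ge2$ we have $H^1(Z,mL-E)=H^1(Z,K_Z+(m-1)L)=0$. So $x,y,z$ lift to $Z$, and hence to $Z'$. It follows that $x,y,z,t$ generate $R'$ and satisfy a relation $\varphi+t\psi$. This polynomial is irreducible, so it generates all relations.

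(3) Suppose that $Z'$ is the cone. Its rulings define a $\PP^1$-fibration on some resolution of $Z$. A general fiber $C$ meets $E$ once. It also meets the exceptional locus over $Z'$ once, in a curve $O$ lying over the vertex. The pull-back of $L$ from $Z$ then has degree $-2+1+(1-a(O,Z,E))<0$ on $C$. This contradicts the nefness of $L$.
\end{proof}

\begin{cor}\label{cor: unique}
In Proposition~\ref{prop: hyp}, it is impossible that $N=11$ and the type is $(2,3,9)$. If $E$ is ample, and the type and $N$ are as in row $i\le6$ of Example~\ref{ex: W}, then $(Z,E)\cong(W_i,E)$.
\end{cor}

\begin{proof}
For the weights $(9,8,6,11)$, no monomial of degree $24$ involves $t$, which contradicts Proposition~\ref{prop: hyp}(3). In rows $1$--$6$, the only monomial of the right degree involving $t$ is the one displayed, with one exception. In row $3$ there is also $txz$, which is removed by completing the square in $x$. The remaining coefficient is non-zero by Proposition~\ref{prop: hyp}(3), and we scale it to $1$. Finally, $\pi$ is an isomorphism if $E$ is ample.
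\end{proof}

Row $1$ corresponds to the uniqueness result \cite[Theorem 3.4]{LL23}. We also need one case in which $D_N$ is not known in advance to be trivial.

\begin{lem}\label{lem: five}
Let $(Z,E)$ be a plt pair of type $(2,3,7)$, with $Z$ rational, $E\cong\PP^1$ and $E^2=\frac5{42}$. If $D_{12}$ is nef, then $D_5\sim0$.
\end{lem}

\begin{proof}
The divisor $12L=D_{12}+E$ is nef and big. We have $D_5\cdot E=0$, so all classes equal $5$ by \eqref{eq: E2}. Proposition~\ref{prop: hyp} gives $G$ and
\[
\pi\colon Z\to Z'=\{x^2+y^3+z^7+\alpha t^2yz^3+\beta t^3xz+\gamma t^6z^2=0\}\subset\PP(21,14,6,5).
\]
Suppose that $G\neq0$, and let $F$ be one of its components. Since $\pi^*L=L+\frac15G$, we have $a(F,Z',0)\le\frac45$. Since $x,y,z$ are sections on $Z$, the pull-backs of their divisors from $Z'$ have multiplicity at least $\frac65$ along $F$. In particular $F$ lies over $o=(0:0:0:1)$. Near $o$, the surface $Z'$ is the quotient of the affine hypersurface $t=1$ by $\mu_5$, which acts freely away from the origin.

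If $x^2+\beta xz+\gamma z^2$ is non-degenerate, this hypersurface has an $A_2$-point. The maximal ideal of an $A_2$-point has lc threshold $1$, so $a(F,Z',0)\ge\frac65$, a contradiction. After completing the square we may therefore assume that $\beta=\gamma=0$. Then $\alpha\ne0$ by Proposition~\ref{prop: hyp}(3).

The blow-up of $o$ with weights $\frac15(9,6,4)$ extracts the curve $O=\{x^2+y^3+\alpha yz^3=0\}\subset\PP(9,6,4)$. This curve has log discrepancy $\frac15$, self-intersection $-\frac5{12}$, and plt points of orders $2,3,4$. By \eqref{eq: E2}, in the minimal resolution $O$ is a $(-2)$-curve with branches $[2]$, $[3]$, $[2,2,2]$. Here a chain is denoted by the negatives of its self-intersections. The log discrepancies along the branches are $(\frac35)$, $(\frac25)$, $(\frac25,\frac35,\frac45)$. Let $A$ be the $(-3)$-curve. The irreducible curve $C=\{z=0\}$ passes through the point of order $3$ with $C\cdot O=\frac13$. So its strict transform meets $A$ away from $O$.

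As $a(F,Z',0)\le\frac45$, the curve $F$ appears on a smooth surface $S$ obtained from the minimal resolution of $Z'$ by at most two blow-ups of nodes on $O$. Take $S$ minimal. On $S$, the chain that leads from $A$ to $F$, with $F$ omitted, is empty or one of
\[
[3],\ [3,2],\ [3,2,2],\ [3,2,2,2],\ [3,3],\ [3,4],\ [4],\ [4,2].
\]
Its determinant $\Delta$ is at most $11$.

Pull $G$ back to a common resolution of $Z$ and $S$, and push it forward to a divisor $\Theta\ge0$ on $S$. Since $-G$ is nef over $Z'$, so is $-\Theta$. Along a chain $[b_1,\dots,b_m]$ as above, the coefficients of $\Theta$ thus satisfy $b_j\theta_j\ge\theta_{j-1}+\theta_{j+1}$, where $\theta_0=0$, $\theta_1=\theta_A$ and $\theta_{m+1}=\theta_F$. Multiplying by $\det[b_{j+1},\dots,b_m]$ and summing gives $\Delta\theta_A\ge\theta_F\ge1$. By the negativity lemma, the pull-back of $G$ is at least the pull-back of $\Theta$. Hence the strict transform $C_Z$ of $C$ satisfies $G\cdot C_Z\ge\theta_A\ge\frac1{11}$.

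On $Z'$ we have $L\cdot C=\frac1{35}$ and $E\cdot C=\frac17$. Therefore
\[
D_{12}\cdot C_Z\le12\Big(\frac1{35}-\frac1{55}\Big)-\frac17=-\frac1{55},
\]
a contradiction. So $G=0$.
\end{proof}

\subsection{Boundary curves with four special points}
The next proposition is needed for points of index $2$. For related uses of the linear system of the boundary curve, see \cite{Sho00, HS26}.

\begin{prop}\label{prop: four}
Let $(W,E)$ be lc with $L$ ample and $D_T\equiv0$ for some $T>7$. If $E^\nu\cong\PP^1$, then $\Diff$ is supported on at most three points.
\end{prop}

\begin{proof}
Suppose not, and run a $K_W$-MMP. The ample curve $E$ is not contracted, the pair stays lc by Theorem~\ref{thm: lct}, and the different can only increase. As in the proof of Proposition~\ref{prop: chain}, there is no fibration over a curve. So we may assume that $\rho(W)=1$.

By Corollary~\ref{cor: CY}, $E$ has $\delta\ge0$ nodes, all at smooth points of $W$, and passes through $u$ singular points of $W$, all plt. We have $2\delta+u\ge4$ and $d=2\delta-2+\sum(1-\frac1{n_p})$, where the sum runs over these $u$ points. Let $S$ be the minimal resolution of $W$, and let $A_p$ be the exceptional curve over $p$ that meets $\widetilde E$. Since $E^2=Td$, \eqref{eq: E2} gives
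\begin{equation}\label{eq: s}
s:=\widetilde E^2>6d+2\delta-2 .
\end{equation}
As $H^1(\sO_S)=0$, the system $|\widetilde E|$ cuts out a complete system on $\widetilde E$. It is therefore base point free if $s\ge2\delta$.

\medskip

\noindent\textbf{Case 1}. $\delta\ge2$. Then $s>14(\delta-1)>4\delta+5$, and a general member of $|\widetilde E|$ is a smooth curve of genus $\delta$. This contradicts Hartshorne's theorem \cite{Har69}, by which a smooth curve of genus $\delta\ge1$ on a smooth rational surface has self-intersection at most $4\delta+5$.

\medskip

\noindent\textbf{Case 2}. $\delta=1$. Then $u\ge2$, $d\ge1$ and $s\ge7$. A generator of $H^0(\omega_{\widetilde E})$ lifts to $S$, so some member of $|K_S+\widetilde E|$ is disjoint from $\widetilde E$. If this member is non-zero, it has negative square, and hence contains a $(-1)$-curve. Contracting such curves repeatedly, we reach a weak del Pezzo surface $S_0$ of degree $s$ with $\widetilde E\sim-K_{S_0}$.

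The curves $A_p$ have anticanonical degree $1$ on $S_0$, so they are distinct $(-1)$-curves by the Hodge index theorem and adjunction. In degree at least $8$ there is at most one $(-1)$-curve. Hence $s=7$ and $d<\frac76$. This forces $u=2$, both orders equal to $2$, $d=1$ and $T=8$. On $S_0$, the relation $8K_W+7E\equiv0$ becomes
\[
-K_{S_0}\equiv\tfrac72(A_{p_1}+A_{p_2})+B,
\]
where $B$ is supported on $(-2)$-curves. This is impossible, because a weak del Pezzo surface of degree $7$ has exactly three negative curves, and they form a $\ZZ$-basis of its Picard group.

\medskip

\noindent\textbf{Case 3}. $\delta=0$. A klt del Pezzo surface of Picard number one has at most four singular points \cite{Bel09}. So $u=4$, and $W$ is smooth away from $E$.

Let $M$ be a sufficiently ample Cartier divisor, and let $C\in|M-L|$ be general. Then $C$ is smooth, and at each singular point $p$ it is given by $y=0$ in suitable coordinates $(y,t)$ as in Section~\ref{sec: prelim}. Modulo $\ZZ$, the coefficient of $p$ in $E|_C$ is $\frac1{n_p}$, and its coefficient in $L|_C$ is $-\beta_p$, where $\beta_p\in(0,1)$ has denominator exactly $n_p$. So the fractional part of $D_m|_C$ at $p$ is $1-\frac1{n_p}-\{m\beta_p\}$. We have $D_m-C\sim D_{m+1}-M$. Comparing the sequences \eqref{eq: restriction} for $C$ and for a general member of $|M|$, we get
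\[
\chi(D_{m+1})-\chi(D_m)=c_0+mL^2-\sum_p\{m\beta_p\}
\]
with $c_0$ independent of $m$. Taking $m=0$ gives $c_0=\chi(K_W)-\chi(-E)=1$.

For $2\le m\le7$ we have $\chi(D_m)=0$, since $D_m=K_W+(m-1)L\equiv(m-T)L$. Taking $m=1$ gives $\sum\beta_p=2+L^2$, and then
\[
\sum_p\lfloor m\beta_p\rfloor=2m-1\qquad(2\le m\le6).
\]
By $m=2$, exactly three of the $\beta_p$ are at least $\frac12$. By $m=3$ and $m=6$, exactly one $\beta_p$ lies in $[\frac16,\frac13)\cup[\frac12,\frac23)\cup[\frac56,1)$. As $\sum\lfloor3\beta_p\rfloor=5$, one $\beta_p$ lies in $[\frac12,\frac23)$, two are at least $\frac23$, and the last is less than $\frac16$. So the orders are at least $2,3,3,7$, and $d\ge\frac{29}{42}$. By \eqref{eq: s}, $s\ge3$.

Now $|\widetilde E|$ maps $S$ birationally onto a surface of minimal degree $s$ in $\PP^{s+1}$. The $A_p$ map to lines, so the image is a scroll or a cone. Thus there is a birational morphism $S\to\FF_a$ such that $\widetilde E$ is the pull-back of $\sigma+b\ell$, where $\sigma^2=-a$, $\ell$ is a general fiber, $b\ge a$ and $s=2b-a$. Every horizontal curve other than $\sigma$ has degree at least $b\ge2$, whereas the exceptional curves of $S\to W$ have degree at most $1$. So the only exceptional curve that can be horizontal is $\sigma$. As $(W,E)$ is plt, the pull-back of $L$ has degree less than $-2+1+1=0$ on $\ell$, a contradiction.
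\end{proof}

\section{The small volumes of surfaces with \texorpdfstring{$K_X$ ample and $\Nklt(X)\ne\emptyset$}{a non-klt point}}\label{sec: X}

\subsection{The surfaces \texorpdfstring{$X_{i,l}$}{X(i,l)}}

\begin{ex}\label{ex: X}
Take $(W_i,E)$, $N$ and $r$ from row $i$ of Example~\ref{ex: W}. Let $p$ be the point of largest order $n$. For an integer $l\ge1$ with $\gcd(N+l,r)=1$, put
\[
\lambda=N+\frac{nl}{n-r}.
\]
Then \eqref{eq: cong} is an equality for $\kappa=N$, $n'=r$, $\kappa'=N+l$. Let $Y\to W_i$ be the $\lambda$-extraction of order $r$ at $p$. Every extraction of order $r$ at $p$ with $\lambda>N$ arises in this way.

On $Y$ we have $L\cdot E=0$ by adjunction. The divisor $D_\lambda$ is the pull-back of the ample divisor $(\lambda-N)L_{W_i}$, and the exceptional curve meets $E$. So $\lambda L=D_\lambda+E$ is big, and positive on every curve other than $E$. By abundance, $L$ contracts exactly $E$ and defines a stable surface $X_{i,l}$. This surface has a unique non-klt point, of index $r$. Since $L_{W_i}\cdot E=\frac1r-\frac1n$, its degree and the volume are
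\begin{equation}\label{eq: example}
e=D_\lambda\cdot E=\frac lr,\qquad K_{X_{i,l}}^2=\frac{L\cdot D_\lambda}{\lambda}=\frac e{N\lambda}.
\end{equation}
The surfaces of Theorem~\ref{thm: main} are the following, where $j\not\equiv2\bmod3$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
&X_{1,2j}&X_{2,2}&X_{3,2}&X_{4,2}&X_{5,1}&X_{6,1}\\ \hline
r&6&6&4&4&3&3\\
e&\frac j3&\frac13&\frac12&\frac12&\frac13&\frac13\\
\lambda&14j+11&19&21&23&17&\frac{31}2\\
K^2&\frac j{33(14j+11)}&\frac1{627}&\frac1{462}&\frac1{598}&\frac1{663}&\frac2{1209}
\end{array}
\]
These volumes are pairwise distinct.
\end{ex}

\subsection{Proofs of the main theorems}
We use the notation of Proposition~\ref{prop: chain}.

\begin{proof}[Proof of Theorem~\ref{thm: index}]
By \eqref{eq: vol1}, the inequality \eqref{eq: index} follows from $T\le T_r$. To prove this we may assume that $T>7$. Orders do not decrease from $Y$ to $W$. So Lemma~\ref{lem: Y} and Corollary~\ref{cor: CY} show that $T\le11$, unless $T=13$ and $r\in\{3,4\}$. If $r=2$, then $E\subset Y$ is irreducible by Proposition~\ref{prop: chain}(4), and hence smooth. So $(Y,E)$ is plt of type $(2,2,2,2)$, and $(W,E)$ contradicts Proposition~\ref{prop: four}. This proves \eqref{eq: index}.

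For $r=1,2,3,4,6$, take $i=8,7,5,4,1$ respectively and $l=re$ in Example~\ref{ex: X}. In these rows $N=T_r$ and $n=r+1$, so \eqref{eq: example} gives equality in \eqref{eq: index}. The condition $\gcd(N+l,r)=1$ holds for every $e\notin\frac23+\ZZ$ allowed by Lemma~\ref{lem: Y}. The bound increases with $e$, and the smallest values of $e$ are $1,1,\frac13,\frac12,\frac13$. This gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $X$ be a stable surface with a non-klt point and $K_X^2\le\frac1{462}$. We must show that $X$ is in the table of Example~\ref{ex: X}.

\medskip

\noindent\textbf{Step 1}. In this step we make some reductions.

By Theorem~\ref{thm: index}, $r\in\{3,4,6\}$. By \eqref{eq: vol1},
\begin{equation}\label{eq: 462}
462\le r(r+1)T+T^2/e .
\end{equation}
For $T=7$ the right side is at most $441$. So $T>7$, and Proposition~\ref{prop: chain}(4) applies. In particular $k\ge1$, $H_k(T)=0$, and $T\le11$ or $T=13$.

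Suppose that $k=1$, that $(W,E)\cong(W_i,E)$, and that $g_1$ changes only the largest order. By Lemma~\ref{lem: toric}, $g_1$ is then one of the extractions in Example~\ref{ex: X}. Since $X$ is the ample model of $(Y,E)$, we get $X\cong X_{i,re}$. We will show that we are always in this situation.

\medskip

\noindent\textbf{Step 2}. In this step we treat the case $T=13$.

By Corollary~\ref{cor: CY}, all the models are plt, each has exactly three orders greater than $1$, and these are at most $5$. So $r\in\{3,4\}$, and \eqref{eq: 462} gives $(r,e)=(3,\frac13)$ or $(4,\frac12)$.

Represent the three classes on $W$ by $13$, and choose compatible representatives on $Z_{k-1},\dots,Z_0$ in turn. When an order drops from $n$ on $Z_i$ to $n'$ on $Z_{i-1}$, the representative $\kappa$ is replaced by $\kappa'=\lambda_i-\frac{n'}n(\lambda_i-\kappa)$. By descending induction on $i$ we have $\kappa<\kappa'<\lambda_i$. So every drop strictly increases the representative. By compatibility and \eqref{eq: H}, the formula
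\[
H_i(\lambda)=\lambda-13-\sum_p\frac{\lambda-\kappa_p}{n_p},
\]
which holds on $W$, holds on every $Z_i$. On $Y$ it says that $e=\sum_p(\kappa_p-13)/n_p$.

If $r=3$, the representatives on $Y$ are therefore $13,13,14$. So $k=1$, only one order changes, and $W$ has type $(3,3,4)$ or $(3,3,5)$. If $r=4$, the representatives on $Y$ are odd, so they are $13,13,15$, with $15$ at a point of order $4$. This point has order $5$ on $W$, so $k=1$ and $W$ has type $(2,4,5)$. By Corollary~\ref{cor: unique} and Step 1, $X$ is $X_{5,1}$, $X_{6,1}$ or $X_{4,2}$.

\medskip

From now on $7<T\le11$. Lemma~\ref{lem: vol} gives
\begin{equation}\label{eq: window}
42e\le\lambda_1\le11+e/d_1 .
\end{equation}
By \eqref{eq: H}, for $1\le i\le k$ we have
\begin{equation}\label{eq: eleven}
H_i(11)\ge0,\quad\text{with equality only if $i=k$ and $T=11$.}
\end{equation}

\noindent\textbf{Step 3}. In this step we treat $r=3$ and $r=4$.

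\begin{claim}\label{claim: third}
If $e=\frac13$, then $d_1\le\frac19$, and $g_1$ changes no order that is at most $3$ on $Y$.
\end{claim}

\begin{proof}[Proof of the claim]
The first assertion follows from \eqref{eq: window}. It rules out every change of such an order except from $3$ to $4$. If that change occurs, then $d_1\ge\frac1{12}$, so $14\le\lambda_1\le15$ by \eqref{eq: window}. But $\lambda_1$ is then an integer prime to $12$ by Lemma~\ref{lem: toric}(3).
\end{proof}

If $r=3$, then $d_1\ge\frac1{12}$, and \eqref{eq: window} gives $e=\frac13$. By Claim~\ref{claim: third} no order changes under $g_1$, which is a contradiction.

If $r=4$, then $d_1\ge\frac1{20}$ and $e\ge\frac12$. So \eqref{eq: window} forces $e=\frac12$, $d_1=\frac1{20}$ and $\lambda_1=21$. Then $H_1(11)=0$. Hence $k=1$, $T=11$, and $W$ has type $(2,4,5)$. The class of the point of order $2$ is $11$, and by \eqref{eq: E2} so are the other two. By Corollary~\ref{cor: unique} and Step 1, $X\cong X_{3,2}$.

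\medskip

\noindent\textbf{Step 4}. In this step we treat $r=6$ and $e\ge\frac23$.

By \eqref{eq: window}, $d_1<\frac1{24}$, so $Z_1$ has type $(2,3,7)$. By \eqref{eq: E2}, $H_1(\lambda)=\frac{\lambda-m}{42}$ for an integer $m$ prime to $42$. We have $\lambda_1=m+42e$, so \eqref{eq: window} gives $m\in\{1,5,11\}$.

If $m=11$, then $k=1$ and $T=11$ by \eqref{eq: eleven}, and all classes on $W$ equal $11$ by \eqref{eq: E2}. By Corollary~\ref{cor: unique} and Step 1, $X\cong X_{1,6e}$, which is in the table.

Suppose that $m\in\{1,5\}$. Then $H_1(T)>0$, so $k\ge2$ and $d_2\ge\frac1{24}$. The inequality $0\le H_2(11)=H_1(\lambda_2)-d_2(\lambda_2-11)$ gives $\lambda_2\le\frac{77-4m}3$. By Lemma~\ref{lem: toric}(3), $\lambda_1$ is prime to $42$. So $\lambda_1\ge29$ if $m=1$, and $\lambda_1\ge47$ if $m=5$. Now \eqref{eq: vol2} gives
\[
42K_X^2-\frac1{11}\ge\frac{11-m}{11\lambda_2}-\frac1{\lambda_1}\ge
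\begin{cases}\frac{30}{803}-\frac1{29}>0&\text{if }m=1,\\[2pt] \frac6{209}-\frac1{47}>0&\text{if }m=5.\end{cases}
\]
This contradicts $K_X^2\le\frac1{462}$.

\medskip

\noindent\textbf{Step 5}. In this step we treat $r=6$ and $e=\frac13$, apart from one case.

By Lemma~\ref{lem: Y}(4), the classes on $Y$ are represented by $11,11,13$. Suppose that $Z_i$ has type $(2,3,n)$ with $n$ finite. Choose representatives of the third class compatibly, starting from $13$ on $Y$, and let $\kappa$ be the one on $Z_i$. By \eqref{eq: H},
\begin{equation}\label{eq: 23n}
H_i(\lambda)=\frac{\lambda-11}6-\frac{\lambda-\kappa}n,\qquad\text{so}\qquad H_i(11)=\frac{\kappa-11}n .
\end{equation}

\begin{claim}\label{claim: kappa}
We have $\kappa\ge11$. If $\kappa=11$, then $i=k$, $n\in\{7,8\}$, and $(W,E)$ is $(W_1,E)$ or $(W_2,E)$ accordingly.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{eq: eleven}, $\kappa\ge11$, and equality gives $i=k$ and $T=11$. Suppose that equality holds, so that all classes on $W$ equal $11$. If $n>9$, pass to the $11$-extraction of order $9$ and class $11$ at the third point. On it $D_{11}\equiv0$ and $E^2=\frac{11}{18}$, so $L$ is nef and big. Hence Corollary~\ref{cor: unique} excludes all $n\ge9$, and it identifies $W$ when $n\in\{7,8\}$.
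\end{proof}

By Claim~\ref{claim: third}, $Z_1$ has type $(2,3,n)$ with $7\le n\le18$. Write its representative as $\kappa=13-l$. Compatibility means that
\[
\lambda_1=13+\frac{6l}{n-6}.
\]
Since $\lambda_1\ge14$ and $\kappa\ge11$, we have $l\in\{1,2\}$. If $l=2$, then $X$ is $X_{1,2}$ or $X_{2,2}$ by Claim~\ref{claim: kappa} and Step 1. If $l=1$, then $n\le12$ and $n$ is prime to $\kappa=12$, so $n\in\{7,11\}$.

\medskip

\noindent\textbf{Step 6}. In this step we exclude the remaining case $\kappa=12$, $n\in\{7,11\}$.

We first show that $\lambda_2\le12$. Suppose that $\lambda_2>12$. Then $k\ge2$, and $H_2(11)\ge0$ reads
\begin{equation}\label{eq: second}
(d_2-d_1)(\lambda_2-11)\le\frac1n\le\frac17 .
\end{equation}
In particular $d_2-d_1<\frac1n$. So $Z_2$ has type $(2,u,n_2)$ with $3\le u\le5$ and $n_2$ finite. If $u>3$, then \eqref{eq: cong} shows that $(\frac13-\frac1u)(\lambda_2-11)$ is a positive integer multiple of $\frac1u$, which contradicts \eqref{eq: second}. Hence $u=3$ and $n_2>n$. The compatible representative $\kappa_2$ on $Z_2$ satisfies
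\[
\frac{\lambda_2-\kappa_2}{n_2}=\frac{\lambda_2-12}n,
\]
so $\kappa_2<12$. By Claim~\ref{claim: kappa}, $\kappa_2=11$, $n_2=8$ and $n=7$. But then $\lambda_2=19=\lambda_1$, a contradiction.

Thus $\lambda_2\le12<\lambda_1$, and $D_{12}$ is nef on $Z_1$. If $n=7$, let $Z=Z_1$. If $n=11$, let $Z\to Z_1$ be the $12$-extraction of order $7$ and class $12$ at the third point. In both cases $(Z,E)$ is plt of type $(2,3,7)$, and $D_{12}$ is nef. By \eqref{eq: 23n}, $D_{12}\cdot E=\frac16$, so $E^2=\frac5{42}$. By Lemma~\ref{lem: five}, $D_5\sim0$ on $Z$, and hence on $W$. Since $D_T\equiv0$ and $L$ is ample on $W$, this gives $T=5$, a contradiction.
\end{proof}

\subsection{Some applications}

\begin{proof}[Proof of Corollary~\ref{cor: acc}]
We use both directions of \cite[Theorem 1.1]{AL19b}. First, if a stable surface has a non-klt point that is not simple elliptic, then its volume is an accumulation point of $\KK^2$. This applies to all the surfaces in Theorem~\ref{thm: main}. Second, every accumulation point of $\KK^2$ equals $(K_X+B)^2$ for an lc, non-klt pair $(X,B)$ with $B$ reduced and $K_X+B$ ample. If $B=0$, we apply Theorem~\ref{thm: main}. If $B\ne0$, then $(K_X+B)^2\ge\frac1{462}$ by \cite[Theorem 1.4]{LS23}, and $\frac1{462}$ is on our list.
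\end{proof}

The uniqueness in Theorem~\ref{thm: main} has no analogue for klt surfaces, even of smaller volume.

\begin{prop}\label{prop: nonunique}
For every integer $\lambda\ge29$ with $\lambda\equiv5\bmod6$, there are two non-isomorphic klt stable surfaces of volume $\frac1{825}-\frac2{3\lambda(2\lambda+1)}$.
\end{prop}

\begin{proof}
Let $(Y,E)$ be the pair defining $X_{1,2}$. It is plt of type $(2,3,6)$ with classes $1,2,1$, and $D_\lambda$ is ample because $\lambda>25$. Lemma~\ref{lem: toric}(2) gives two modifications of $Y$. The first is the $\lambda$-extraction that lowers the order $3$ to $1$. The second consists of the two $\lambda$-extractions that lower the order $2$ to $1$ and the order $3$ to $2$.

Both resulting pairs are plt, with $d=-\frac23$, $D_\lambda\cdot E=\frac13$ and $D_\lambda\cdot L=\frac\lambda{825}$. Put $\mu=\lambda+\frac12$. The big divisor $D_\mu=\frac\mu\lambda D_\lambda+(\frac\mu\lambda-1)E$ is trivial on $E$ and positive on every other curve. So it contracts exactly $E$ and defines a klt stable surface, whose volume is
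\[
\frac{L\cdot D_\mu}\mu=\frac1{825}-\frac23\Big(\frac1\lambda-\frac1\mu\Big)=\frac1{825}-\frac2{3\lambda(2\lambda+1)}.
\]
The two surfaces have Picard numbers $\rho(Y)$ and $\rho(Y)+1$.
\end{proof}

Theorem~\ref{thm: index} gives the exact minimum for all pairs $(r,e)$ outside two families, which we leave open.

\begin{ques}
For $r\in\{3,6\}$ and $e\in\frac23+\ZZ_{\ge0}$, what is the minimal volume of a stable surface with a non-klt point of index $r$ and degree $e$?
\end{ques}

\begin{thebibliography}{HLU15}

\bibitem[Ale94]{Ale94} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[AL19a]{AL19a} V.~Alexeev and W.~Liu, \emph{Open surfaces of small volume}, Algebr. Geom. \textbf{6} (2019); arXiv:1612.09116.

\bibitem[AL19b]{AL19b} V.~Alexeev and W.~Liu, \emph{On accumulation points of volumes of log surfaces}, Izv. Math. \textbf{83} (2019); arXiv:1803.09582.

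\bibitem[ALS25]{ALS25} V.~Alexeev, W.~Liu, and M.~Sch\"utt, \emph{On the moduli space of stable surfaces with $p_g=1$ realizing the minimal volume}, arXiv:2510.17678.

\bibitem[Bel09]{Bel09} G.~Belousov, \emph{The maximal number of singular points on log del Pezzo surfaces}, J. Math. Sci. Univ. Tokyo \textbf{16} (2009), 231--238.

\bibitem[Dol74]{Dol74} I.~Dolgachev, \emph{Quotient-conical singularities on complex surfaces}, Funct. Anal. Appl. \textbf{8} (1974).

\bibitem[Fuj12]{Fuj12} O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[Har69]{Har69} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem[HLU15]{HLU15} K.~Hashimoto, H.~Lee, and K.~Ueda, \emph{On a certain generalization of triangle singularities}, arXiv:1501.07086.

\bibitem[HS26]{HS26} Y.~He and V.~V.~Shokurov, \emph{On the gap of thresholds}, arXiv:2610.30020.

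\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[Kuw99]{Kuw99} T.~Kuwata, \emph{On log canonical thresholds of reducible plane curves}, Amer. J. Math. \textbf{121} (1999), 701--721.

\bibitem[LL23]{LL23} J.~Liu and W.~Liu, \emph{The minimal volume of surfaces of log general type with non-empty non-klt locus}, arXiv:2308.14268.

\bibitem[LSh26]{LSh26} J.~Liu and W.~Shao, \emph{The minimal volume of normal stable surface pairs with reduced boundary containing a zero-dimensional non-klt center}, arXiv:2609.27259.

\bibitem[LS23]{LS23} J.~Liu and V.~V.~Shokurov, \emph{Optimal bounds on surfaces}, arXiv:2305.19248.

\bibitem[Liu25]{Liu25} W.~Liu, \emph{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv:1706.03716.

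\bibitem[Pin74]{Pin74} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20}, 1974.

\bibitem[Pro02]{Pro02} Yu.~Prokhorov, \emph{On log canonical thresholds, II}, Comm. Algebra \textbf{30} (2002).

\bibitem[Sho00]{Sho00} V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. (New York) \textbf{102} (2000), 3876--3932.

\end{thebibliography}

\end{document}
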